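\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cm}{\mathcal{C}(M)}
\newcommand{\zn}{\mathcal{Z}_n(M;\mathbb{Z}_2)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tx}{\tilde{X}}
\newcommand{\ty}{\tilde{Y}}
\newcommand{\tz}{\tilde{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\partial}

\title{\textbf{A short proof of the sub-additive inequality\\ for the volume spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dey proved that the volume spectrum of a closed Riemannian manifold satisfies $\om_{k+m+1}\leq\om_k+\om_m+W$, where $W$ is the one-parameter Almgren--Pitts width, and that the same holds for the $\ve$-phase-transition spectrum. We give a short proof of both results. Two sweepouts are glued over a circle bundle instead of a join, and the sweepout property then follows from one quadratic relation in cohomology.
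\end{abstract}

\section{Introduction}

The eigenvalues of the Laplacian on a closed Riemannian manifold $(M^{n+1},g)$ are min-max values of the Rayleigh quotient over projective spaces of functions. Gromov \cite{Gro} proposed a similar construction for area. The space of mod $2$ boundaries in $M$ has the cohomology ring of $\mathbb{RP}^\infty$, and minimizing the largest area in a family that detects the $p$-th power of the generator gives a number $\om_p$. The sequence $\{\om_p\}$ is the volume spectrum.

It grows like $p^{1/(n+1)}$ \cite{Gro,Guth,MN17} and obeys a Weyl law \cite{LMN}. These asymptotics underlie the solution of Yau's conjecture on minimal hypersurfaces \cite{MN17,Song}. The gaps of the spectrum are bounded by the one-parameter Almgren--Pitts width $W$, a fact that Dey \cite{DeyCMC} used to count hypersurfaces of constant mean curvature. He later extended that bound as follows.

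\begin{thm}[\cite{Dey}]\label{thm1}
For every closed Riemannian manifold and all $k,m\geq0$, with the convention $\om_0=0$,
\[\om_{k+m+1}\leq\om_k+\om_m+W.\]
\end{thm}

The Allen--Cahn counterparts of $W$ and $\om_p$ are the mountain-pass value $\gamma_\ve$ of Guaraco \cite{Gua} and the values $c_\ve(p)$ of Gaspar and Guaraco \cite{GG}. We write $\gamma$ and $\ell_p$ for their normalized limits as $\ve\to0^+$.

\begin{thm}[\cite{Dey}]\label{thm2}
For every closed Riemannian manifold, every $\ve>0$ and all $k,m\geq0$, with the convention $c_\ve(0)=\ell_0=0$,
\[c_\ve(k+m+1)\leq c_\ve(k)+c_\ve(m)+\gamma_\ve.\]
Consequently $\ell_{k+m+1}\leq\ell_k+\ell_m+\gamma$.
\end{thm}

Dey's proof starts from a gluing formula, motivated by work of Marques and Neves \cite{MN21}: use a $k$-sweepout on one side of a moving hypersurface and an $m$-sweepout on the other. We keep this formula. The main difficulty is to show that the glued family is a $(k+m+1)$-sweepout. Dey parametrizes it by a join, and so needs a lower bound for the cohomological index of a join. Other proofs of that bound appear in \cite[Appendix B]{GKPS}, \cite[Theorem 2.4]{DKV} and \cite[Proposition 4.2]{Maz}. All of these arguments assemble a cycle from joins of simplices and then show that it is essential, either by evaluating a cup power on it or by comparing it with a cycle in a sphere.

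We do not form the join. The glued family is already defined on a circle bundle over the product of the two parameter spaces. There its class $\la$ is tied to the classes $\alpha,\beta$ of the given sweepouts by
\[(\la-\alpha)(\la-\beta)=0,\]
and factoring $\la^{k+m+1}-\alpha^{k+m+1}$ finishes the argument. No chain is constructed, the parameter spaces need not be connected, and $k=0$ and $m=0$ are not special cases. Two other steps also become shorter. A single inclusion of essential boundaries gives both the mass bound and the absence of concentration. In Theorem \ref{thm2}, a comparison with the energy of the zero function replaces the inductive perturbation in \cite{Dey}.

The algebra behind this argument is classical. Our bundle is the projectivization of a sum of two line bundles, and the calculation is an instance of the one by which Conner and Floyd \cite[Theorem 6.6]{CF} express the index of a sphere bundle through dual Stiefel--Whitney classes. The contribution here is to use it in place of the join. We carry it out in full, and no result of \cite{Dey} or of the papers on joins is assumed.

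\section{Notation and Preliminaries}

As in \cite{Dey}, the description of the space of cycles presupposes that $M$ is connected. The proof of Theorem \ref{thm2} does not use connectedness. All maps are continuous.

\subsection{Caccioppoli sets}

Let $\cm$ be the space of sets of finite perimeter in $M$, modulo null sets, with the $L^1$ distance between characteristic functions. We write $\|\del E\|$ for the perimeter measure and $\bM(\del E)$ for its total mass. The \emph{essential boundary} $\del_*E$ of a measurable set $E$ consists of the points where $E$ has neither density $0$ nor density $1$. By \cite[4.5.6, 4.5.11]{Fed}, $E\in\cm$ if and only if $\cH^n(\del_*E)<\infty$, and in that case $\|\del E\|$ is the restriction of $\cH^n$ to $\del_*E$.

\subsection{Double covers and cohomology}\label{s.cover}

We denote the deck transformation of a double cover $\tx\to X$ by $x\mapsto-x$, and call equivariant maps \emph{odd}. The \emph{class} of the cover is the element of $H^1(X;\bbz_2)$ that takes the value $1$ exactly on the loops whose lifts are not closed. An odd map between double covers induces a map of the bases, which pulls class back to class. For $p\geq0$, let $\cK_p$ be the collection of double covers of finite simplicial complexes whose class has non-zero $p$-th power. For example, $S^p\in\cK_p$.

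We use the K\"unneth formula and the following two facts, with $\bbz_2$ coefficients; see \cite[Section 3.2 and Theorem 4D.1]{Hat}.
\begin{itemize}
\item[(a)] If a space is the union of open sets $U$ and $V$, then the product of a class vanishing on $U$ and a class vanishing on $V$ is zero. (It comes from the cohomology relative to $U\cup V$.)
\item[(b)] (Leray--Hirsch.) If $Z\to P$ is a circle bundle and $\mu\in H^1(Z;\bbz_2)$ is non-zero on every fibre, then $H^*(Z;\bbz_2)$ is a free $H^*(P;\bbz_2)$-module with basis $1,\mu$.
\end{itemize}

\subsection{The volume spectrum}

Let $\zn$ be the space of mod $2$ boundaries with the flat topology. By \cite[Section 5]{MN21}, $\cm$ is contractible and $\del:\cm\to\zn$ is a double cover with deck transformation $E\mapsto M\setminus E$. Its class is therefore the unique non-zero element $\bar\la\in H^1(\zn;\bbz_2)$.

A map $\Phi$ from a finite simplicial complex $X$ to $\zn$ is a \emph{$p$-sweepout} if $\Phi^*\bar\la^p\neq0$. It has \emph{no concentration of mass} if the supremum of $\|\Phi(x)\|(D)$, over $x\in X$ and balls $D$ of radius $r$, tends to $0$ with $r$. The number $\om_p$ is the infimum of $\sup\bM\circ\Phi$ over the $p$-sweepouts with no concentration of mass.

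Any such $\Phi$ lifts to the odd map $(x,E)\mapsto E$ on the double cover $\{(x,E):\del E=\Phi(x)\}$ of $X$, whose class is $\Phi^*\bar\la$. Conversely, an odd map into $\cm$ descends to a map into $\zn$. Thus
\begin{equation}\label{e.omega}
\om_p=\inf_A\,\sup_{x\in\tx}\bM(\del A(x)),
\end{equation}
where $A:\tx\to\cm$ ranges over the odd maps such that $\tx\in\cK_p$ and $\del A$ has no concentration of mass. This also holds for $p=0$, as one sees by mapping $S^0$ onto $\{M,\emptyset\}$.

The width $W$ is the infimum of $\sup_t\bM(\del\La(t))$ over the paths $\La:[0,1]\to\cm$ from $M$ to $\emptyset$ such that $\del\La$ has no concentration of mass.

\subsection{The phase-transition spectrum}

Let $W_*\geq0$ be a smooth, bounded, even double-well potential with $W_*(\pm1)=0$. On the Sobolev space $H^1(M)$ put
\[E_\ve(u)=\int_M\frac{\ve|\nabla u|^2}{2}+\frac{W_*(u)}{\ve}.\]
Then $c_\ve(p)$ is the infimum of $\sup E_\ve\circ h$ over the odd maps $h:\tx\to H^1(M)\setminus\{0\}$ with $\tx\in\cK_p$. For $p=0$ this gives $0$, by mapping $S^0$ onto the constants $\pm1$. The number $\gamma_\ve$ is the infimum of $\sup E_\ve\circ w$ over the paths $w:[0,1]\to H^1(M)$ from the constant $1$ to the constant $-1$. Finally, $\ell_p$ and $\gamma$ are the limits of $c_\ve(p)/2\sigma$ and $\gamma_\ve/2\sigma$ as $\ve\to0^+$, where $\sigma=\int_{-1}^1\sqrt{W_*/2}$; see \cite{Gua,GG,DeyAC}.

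We recall two standard properties of $H^1(M)$. The operations $\max$ and $\min$ are continuous on it, and the gradients of two of its elements agree almost everywhere on the set where the functions agree \cite[Section 7.4]{GT}, \cite{MM}.

\subsection{A circle bundle over a product}\label{s.bundle}

Given double covers $\tx\to X$ and $\ty\to Y$ of finite simplicial complexes, let $\tz$ be the quotient of $\tx\times\ty\times[0,1]$ by
\begin{equation}\label{e.Z}
(x,y,0)\sim(x,-y,0),\qquad(x,y,1)\sim(-x,y,1).
\end{equation}
The involution $[x,y,t]\mapsto[-x,-y,t]$ of $\tz$ is free. Let $Z$ be the quotient.

Over a point of $X\times Y$, the four segments $\{\pm x\}\times\{\pm y\}\times[0,1]$ close up to the boundary of a square, on which the involution acts as a half-turn. This picture is a product wherever the two covers are trivial. Hence $Z\to X\times Y$ is a circle bundle, and $\tz\to Z$ is a non-trivial cover on each fibre.

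Each fibre of $Z$ has two vertices and two edges. Their products with simplices of $X$ and $Y$ make $Z$ a finite regular cell complex, so barycentric subdivision makes it a finite simplicial complex.

\section{Proof of Theorem \ref{thm1}}

\textbf{Part 1.} We begin with the topological step, which serves for both theorems.

\begin{pro}\label{p.key}
If $\tx\in\cK_k$ and $\ty\in\cK_m$, then $\tz\in\cK_{k+m+1}$.
\end{pro}

\begin{proof}
Let $\alpha,\beta,\la$ be the classes of $\tx,\ty,\tz$. We use the same letters for pullbacks to $X\times Y$ and to $Z$. On the open set $\{t<1\}$ the map $[x,y,t]\mapsto x$ is well defined and odd, so $\la=\alpha$ there. Likewise $\la=\beta$ on $\{t>0\}$. By (a),
\[(\la-\alpha)(\la-\beta)=0.\]
Thus $\la$ may be replaced by $\beta$ in the presence of the factor $\la-\alpha$. With $N=k+m$, we get
\[
\la^{N+1}-\alpha^{N+1}=(\la-\alpha)\sum_{i=0}^N\alpha^i\la^{N-i}=(\la-\alpha)\sum_{i=0}^N\alpha^i\beta^{N-i}.
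\]
The class $\la-\alpha$ is non-zero on every fibre, so by (b) the classes $1$ and $\la-\alpha$ form a basis over $H^*(X\times Y;\bbz_2)$. In this basis the second coordinate of $\la^{N+1}$ is $\sum_i\alpha^i\beta^{N-i}$. Its K\"unneth component of bidegree $(k,m)$ is $\alpha^k\otimes\beta^m\neq0$. Hence $\la^{N+1}\neq0$.
\end{proof}

\noindent\textbf{Part 2.} Let $A:\tx\to\cm$ and $B:\ty\to\cm$ be competitors in \eqref{e.omega} for $\om_k$ and $\om_m$, and let $\La$ be a competitor for $W$. Following \cite{Dey}, put
\[G(x,y,t)=\big(A(x)\cap\La(t)\big)\cup\big(B(y)\setminus\La(t)\big).\]
Consider a point of $M$ at which each of $A(x)$, $B(y)$, $\La(t)$ has density $0$ or $1$. If $\La(t)$ has density $1$ there, then $G(x,y,t)$ has the density of $A(x)$. Otherwise it has the density of $B(y)$. Therefore
\[\del_*G(x,y,t)\subset\del_*A(x)\cup\del_*B(y)\cup\del_*\La(t).\]
It follows that $G(x,y,t)\in\cm$ and that, as measures,
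\begin{equation}\label{e.mass}
\|\del G(x,y,t)\|\leq\|\del A(x)\|+\|\del B(y)\|+\|\del\La(t)\|.
\end{equation}

\noindent\textbf{Part 3.} The formula $\chi_G=\chi_\La\chi_A+(1-\chi_\La)\chi_B$ shows that $G$ is continuous in $L^1$ and that $G(-x,-y,t)=M\setminus G(x,y,t)$. Since $G(x,y,0)=A(x)$ and $G(x,y,1)=B(y)$, it respects the identifications \eqref{e.Z}. So $G$ is an odd map $\tz\to\cm$.

Applied to small balls, \eqref{e.mass} shows that $\del G$ has no concentration of mass. By Proposition \ref{p.key}, $G$ is then a competitor for $\om_{k+m+1}$. Applied to $M$, \eqref{e.mass} now gives
\[\om_{k+m+1}\leq\sup_x\bM(\del A(x))+\sup_y\bM(\del B(y))+\sup_t\bM(\del\La(t)).\]
Taking the infimum over $A$, $B$ and $\La$ proves the theorem.\qed

\section{Proof of Theorem \ref{thm2}}

Let $h_1:\tx\to H^1(M)$, $h_2:\ty\to H^1(M)$ and $w$ be competitors for $c_\ve(k)$, $c_\ve(m)$ and $\gamma_\ve$. Truncation at $\pm1$ is continuous and odd, and it does not increase $E_\ve$. So we may assume that $|h_1(x)|\leq1$ and $|h_2(y)|\leq1$.

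For real numbers $a,b,c$ let
\[\theta(a,b,c)=\max\{\min(a,b),\,\min(a,c),\,\min(b,-c)\}.\]
This is a shorter expression for the gluing function of \cite[Proposition 3.12]{DeyAC}, and the properties we need can be read off from it. If $a\geq b$, then $\theta$ is the point of $[b,a]$ nearest to $c$. If $a\leq b$, it is the point of $[a,b]$ nearest to $-c$. Hence $\theta(-a,-b,c)=-\theta(a,b,c)$, and for $a,b\in[-1,1]$ we have $\theta(a,b,1)=a$ and $\theta(a,b,-1)=b$. It follows that
\[q[x,y,t]=\theta\big(h_1(x),h_2(y),w(t)\big)\]
defines a continuous odd map $q:\tz\to H^1(M)$.

At each point of $M$, the function $q[x,y,t]$ equals one of $h_1(x)$, $h_2(y)$, $\pm w(t)$. Its energy density therefore equals that of one of $h_1(x)$, $h_2(y)$, $w(t)$ almost everywhere. Thus
\begin{equation}\label{e.energy}
E_\ve(q[x,y,t])\leq E_\ve(h_1(x))+E_\ve(h_2(y))+E_\ve(w(t)).
\end{equation}

We claim that $c_\ve(k+m+1)\leq\sup E_\ve\circ q$. If $q$ omits the zero function, this follows from Proposition \ref{p.key}. If it does not, then
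\[\sup E_\ve\circ q\geq E_\ve(0)\geq c_\ve(k+m+1).\]
The last inequality holds because the sphere of radius $r$ about $0$ in a fixed $(k+m+2)$-dimensional subspace of $C^\infty(M)$ is a competitor for $c_\ve(k+m+1)$, and its maximal energy tends to $E_\ve(0)$ as $r\to0$.

Combining the claim with \eqref{e.energy} and taking the infimum over $h_1$, $h_2$ and $w$ gives the first inequality of the theorem. Dividing by $2\sigma$ and letting $\ve\to0^+$ gives the second.\qed

\end{document}
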